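# The Time–Density Trade-off for Community Recovery in Multi-layer Block Models

Claude

*Autonomous unpublished manuscript*

## Abstract

A multi-layer stochastic block model consists of $T$ sparse networks that share a partition of $n$ nodes but have unrelated connectivity matrices. At edge density $\rho$, efficient recovery is governed by $\gamma=n\rho\sqrt T$. Known polynomial-time methods require $\gamma\gtrsim\sqrt{\log n}$, while known evidence of hardness applies when $\gamma$ is below a negative power of $\log n$. In this article, we show that polynomial-time recovery is possible at every constant $\gamma>0$, however small, once $T\to\infty$. Hence there is no threshold of Kesten–Stigum type. The result covers any fixed number of communities and arbitrary layers that separate them on average, and the recovery is exact when $n\rho T\ge C\log n$. The running time is $n^{O(1)}T^{O(1+\gamma^{-2})}$, and $\gamma$ may tend to zero. The estimator is built from polynomials of degree $O(1+\gamma^{-2})$, and we prove that degree of order $\gamma^{-2}$ is necessary for detection. For $T\ge n^4$, we also reduce noisy 4-XOR with $o(n^2)$ samples to recovery with $\gamma\to0$.

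## 1 Introduction

A multi-layer network is a collection of graphs on one set of nodes. Such data arise when gene co-expression is measured at several developmental stages, or when social ties of several kinds are recorded. Often no single layer is dense enough to reveal the communities, so the layers must be combined. If all layers are assortative, adding the adjacency matrices works (see Paul and Chen (2020) and Chen, Liu and Ma (2022)). In general, the signals of different layers cancel in the sum.

A standard remedy is a second order method. Lei and Lin (2023) sum the squared adjacency matrices, delete the diagonal and apply spectral clustering. With $n$ nodes, $T$ layers and edge density $\rho$, their method is consistent when
$$\gamma:=n\rho\sqrt T\gg\sqrt{\log(n+T)}.$$
Lei, Zhang and Zhu (2024) studied whether this can be improved. They considered two balanced communities $\boldsymbol\sigma\in\{\pm1\}^n$, unknown layer signs $\boldsymbol\tau\in\{\pm1\}^T$, and independent edges with
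$$\mathbb P\big(A_t(i,j)=1\big)=\rho\,(2+\tau_t\sigma_i\sigma_j)/4. \tag{1.1}$$
Our $\rho$ is twice theirs. They showed that $n\rho T\to\infty$ suffices if computation is unrestricted. They also showed that polynomials of degree $(\log n)^{1.01}$ fail when $\gamma\lesssim(\log n)^{-1.4}$, or when $\gamma\lesssim(\log n)^{-1.01}$ if $T$ is not too small. The range between these bounds and $\sqrt{\log n}$ was left open.

For a bounded number of layers with known parameters, there is a sharp Kesten–Stigum threshold (see Gong, Huang and Li (2026)). One might therefore expect a critical constant for $\gamma$. We show that none exists.

To see why, consider model (1.1). Count the paths with $2\ell$ edges whose first $\ell$ edges lie in distinct layers and whose last $\ell$ edges revisit those layers *in any order*. Each unknown sign appears twice and cancels. The free order contributes a factor $\ell!$, so the expected number of such paths from a node is about $\ell!\,\gamma^{2\ell}$, up to a factor $C^\ell$. The relative signal in each path is $c^\ell$. The factorial wins once $\ell\gtrsim\gamma^{-2}$.

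Our main theorem makes this precise for general connectivity matrices. Polynomial time suffices for every fixed $\gamma>0$. If $T=n^{o(1)}$, it suffices even for some $\gamma\to0$. If $T=n^a$, then time $n^{O(1+\gamma^{-2})}$ suffices whenever $\gamma^2\gtrsim\log\log n/\log n$. On the other side, we improve the low-degree barrier at degree $D$ to $\gamma\asymp D^{-1/2}$.

Smooth trade-offs of this kind are known for tensor PCA and planted XOR. The factorial gain is the mechanism behind the Kikuchi hierarchy of Wein, El Alaoui and Moore (2019). Versions without logarithmic loss are due to Li (2025) and Kothari and Xu (2025) for tensor PCA, and to Mao (2026) and Schmidhuber and Hastings (2026) for XOR. Babakhani et al. (2026) also aggregate such chains in an $n\times n$ matrix. In those models one planted vector determines the signal.

Two new difficulties arise here. First, the layers carry arbitrary non-commuting matrices, so different orders could cancel. We symmetrize both halves of the path, which makes the signal a sum of squares. Second, the path counts are sparse and strongly dependent. We control them in cut norm after conditioning on the central part of each path. The use of Grothendieck's inequality in sparse networks follows Guédon and Vershynin (2016), and the final node-wise refinement follows the scheme of Gao et al. (2017).

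Section 2 fixes the notation and the model. Section 3 presents the estimator and its guarantee. Section 4 treats model (1.1) and gives the lower bounds. The proofs are in Section 5, with two lemmas deferred to the Appendix.

## 2 Preliminaries on Multi-layer Block Models

### 2.1 Notations

We write $[n]=\{1,\dots,n\}$ and denote canonical basis vectors by $\mathbf e_k$. The Euclidean norm is $|\cdot|$ and the Frobenius norm is $\|\cdot\|_F$. For a matrix $\mathbf X$, let $X(S,S')$ be the sum of its entries over $S\times S'$. Define
$$\|\mathbf X\|_\square=\max_{S,S'}|X(S,S')|,\qquad \|\mathbf X\|_G=\max\sum_{u,v}X(u,v)\langle \mathbf a_u,\mathbf b_v\rangle,$$
where the second maximum is over unit vectors $\mathbf a_u,\mathbf b_v$. The norm $\|\cdot\|_G$ is the value of a semidefinite program. Grothendieck's inequality gives (see Alon and Naor (2006))
$$\|\mathbf X\|_\square\le\|\mathbf X\|_G\le8\|\mathbf X\|_\square. \tag{2.1}$$

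### 2.2 The Model and the Separation Condition

Each node $i\in[n]$ has a label $g_i\in[K]$, where $K\ge2$. Each layer $t\in[T]$ has a symmetric matrix $\mathbf B_t\in[0,1]^{K\times K}$. We observe symmetric adjacency matrices $\mathbf A_t$ with zero diagonal and independent entries
$$A_t(i,j)\sim\mathrm{Bernoulli}\big(\rho B_t(g_i,g_j)\big),\qquad i<j. \tag{2.2}$$
The labels and the matrices $\mathbf B_t$ are deterministic and unknown. We assume that community $k$ contains a fraction $\nu_k\ge\alpha$ of the nodes, and that
$$\frac1T\sum_{t=1}^T|\mathbf B_t(\mathbf e_k-\mathbf e_l)|^2\ge\delta\qquad\text{for all }k\ne l. \tag{2.3}$$
Condition (2.3) is weaker than the condition $\sum_t\mathbf B_t^2\succeq cT\,\mathbf I$ of Lei and Lin (2023).

The estimator uses $K,\alpha,\delta$ and $\rho$. An upper bound on $\rho$ within a constant factor is enough, since rescaling changes only $\delta$. Constants $C,c$ depend only on $(K,\alpha,\delta)$. We put $N=\min(n,T)$. The fraction of mislabelled nodes, minimized over permutations of $[K]$, is denoted by $\mathrm{err}(\hat g)$.

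## 3 Main Results

### 3.1 A Symmetrized Second Order Method

Fix an even integer $\ell$ and set
$$m=\lfloor n/3\rfloor,\quad s=\Big\lfloor\frac T{3\ell}\Big\rfloor,\quad b=\frac{\alpha^2\delta}{2K^2},\quad\kappa=\frac{88}{b^2},\quad p=\frac{\kappa}{n\sqrt{\ell T}}.$$
Note that $b<1$. Draw disjoint node sets $V_0,V_1,V_2$ of size $m$ uniformly at random. Likewise, draw disjoint layer sets $\mathcal T_1,\dots,\mathcal T_\ell$ of size $s$, called *groups*, and $\mathcal R_1,\mathcal R_2$ of size $\lfloor T/3\rfloor$.

In the layers of the groups, keep each edge independently with probability $p/\rho$. Let $\mathbf X_t$ be the adjacency matrix of the kept edges between $V_0$ and $V_1$. Let $\mathbf Y_t$ be that of the kept edges between $V_0$ and $V_2$. Define $\mathbf W$ as the $V_0\times V_0$ block of
$$\sum_{t_1\in\mathcal T_1,\dots,t_\ell\in\mathcal T_\ell}\Big(\sum_{\pi}\mathbf X_{t_{\pi(\ell)}}\cdots\mathbf X_{t_{\pi(1)}}\Big)\Big(\sum_{\pi'}\mathbf Y_{t_{\pi'(1)}}\cdots\mathbf Y_{t_{\pi'(\ell)}}\Big), \tag{3.1}$$
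where $\pi,\pi'$ run over the permutations of $[\ell]$. Put
$$\lambda=(mp)^2s,\qquad d=\lambda^\ell(\ell!)^2,\qquad r=48\cdot2^\ell m^2/\sqrt d.$$
We denoise $\mathbf W$ through the convex program
$$\widehat{\mathbf M}=\arg\min\big\{\|\mathbf Z\|_F^2:\ \|\mathbf Z-(m/d)\mathbf W\|_G\le r\big\}. \tag{3.2}$$

Labels are extended to other nodes by a procedure $\mathrm{Refine}(V,\mathcal R)$. Given estimated labels on $V$, split each estimated class $k$ into three nearly equal parts $U_k,U_k',U_k''$. For disjoint node sets, put $a_t(S,S')=A_t(S,S')/(\rho|S||S'|)$. A node $i\notin V$ receives the label $k$ that maximizes
$$\mathrm{sc}_i(k)=\frac1{|\mathcal R|}\sum_{t\in\mathcal R}\sum_{l=1}^K a_t(U_k,U_l')\big(2a_t(\{i\},U_l)-a_t(U_k,U_l'')\big). \tag{3.3}$$

**Algorithm 1** (Clustering by symmetrized path counts).

1. Compute $\mathbf W$ and $\widehat{\mathbf M}$.
2. Choose $K$ rows of $\widehat{\mathbf M}$ as centers, minimizing the $K$-means cost of its rows by exhaustive search. Label each node of $V_0$ by its nearest center.
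3. Label all nodes outside $V_0$ by $\mathrm{Refine}(V_0,\mathcal R_1)$.
4. Relabel the nodes of $V_0$ by $\mathrm{Refine}(V_1,\mathcal R_2)$.

### 3.2 Recovery at Small Signal Levels

**Theorem 1.** *There exist $C_0,c_0>0$, depending only on $(K,\alpha,\delta)$, with the following property. Suppose that $\log T\le\sqrt n$, and that $\ell$ is even with*
$$\ell\ge C_0,\qquad \ell^{C_0\ell}\le N,\qquad n\rho\sqrt T\ge C_0/\sqrt\ell .$$
*Then Algorithm 1 runs in time $n^{O(1)}T^{\ell+O(1)}$, and with probability at least $1-C_0N^{-1/4}$,*
$$\mathrm{err}(\hat g)\le\exp\big(-c_0\min\{n\rho T,\ n^{1/4}\}\big).$$

The hypotheses imply $n\rho T\ge T^{1/4}$, so the error vanishes as $N\to\infty$. Taking the smallest even $\ell\ge\max(C_0,C_0^2\gamma^{-2})$ gives the following.

**Corollary 1.** *Let $n,T\to\infty$ with $\log T\le\sqrt n$. Then $\mathrm{err}(\hat g)\to0$ in probability in each of the following cases.*

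*(a) $\gamma\ge\gamma_0$ for an arbitrary fixed $\gamma_0>0$. The running time is polynomial in $n$ and $T$.*

*(b) $T\le n$ and $\gamma^2\ge C\max\{\log T/\log n,\ \log\log T/\log T\}$. The running time is $n^{O(1)}$.*

*(c) $T=n^a$ with $a>0$ fixed, and $\gamma^2\ge C_a\log\log n/\log n$. The running time is $n^{O(1+\gamma^{-2})}$.*

*In each case, if $n\rho T\ge C\log n$, then all labels are correct with probability tending to one.*

**Remark 1.** In case (b), the required value of $\gamma$ tends to zero whenever $T=n^{o(1)}$. For instance, if $\log T=\sqrt{\log n\log\log n}$, then polynomial time suffices at $\gamma\asymp(\log\log n/\log n)^{1/4}$.

**Remark 2.** The condition $n\rho T\ge C\log n$ for exact recovery cannot be improved in order. Below a small multiple of $\log n$, many nodes have no edge in any layer. We have not optimized $C_0$, and Algorithm 1 is not meant as a practical method.

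## 4 Applications

Model (1.1) is the case $K=2$ and $\alpha=\delta=1/2$ of Section 2.2, for every $\boldsymbol\tau$. Thus Corollary 1 applies to it. We now examine how far the corollary could be improved.

### 4.1 The Necessary Degree

Let $n$ and $T$ be even. Let $\mathbb P_1$ be model (1.1) with $\boldsymbol\sigma$ and $\boldsymbol\tau$ independent and uniform over balanced sign vectors. Under $\mathbb P_0$, all edges are independent with probability $\rho/2$. This is the testing problem of Lei, Zhang and Zhu (2024). Let $L^{\le D}$ be the projection in $L^2(\mathbb P_0)$ of the likelihood ratio onto polynomials of degree at most $D$.

**Theorem 2.** *If $D\gamma^2\le1$, then $\|L^{\le D}\|^2\le1+D\gamma^2$.*

**Remark 3.** A polynomial of degree $o(\gamma^{-2})$ therefore cannot separate the two hypotheses even weakly. The entries of $\mathbf W$ have degree $2\ell=O(1+\gamma^{-2})$, which is of the matching order. At $D=(\log n)^{1.01}$, Theorem 2 extends the low-degree barrier to $\gamma\le(\log n)^{-0.505}$, for every $T$.

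### 4.2 A Reduction from Noisy XOR

A noisy 4-XOR sample with balanced secret $\boldsymbol\sigma$ consists of a uniform $(i,j,k,l)\in[n]^4$ and the sign $\sigma_i\sigma_j\sigma_k\sigma_l$, flipped with probability $1/10$. Recovery from $o(n^2)$ samples is widely conjectured to require superpolynomial time (see Schmidhuber and Hastings (2026) for the conjectured trade-off).

**Theorem 3.** *Suppose that $n^4\le T\le n^{O(1)}$ and $\gamma\to0$. There is a randomized polynomial-time map from $\lceil\gamma n^2\rceil$ noisy 4-XOR samples to a network whose law is within total variation $o(1)$ of model (1.1), with the same $\boldsymbol\sigma$ and independent uniform signs $\tau_t$.*

**Remark 4.** For these $T$, and under the XOR conjecture, polynomial-time recovery is possible when $\gamma$ is bounded away from zero and impossible when $\gamma\to0$. For $T<n^4$, we prove no reduction, and Theorem 2 is our only evidence of hardness. In particular, we do not determine the polynomial-time boundary when $T=n^{o(1)}$.

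## 5 Proofs

We take $C_0\ge4\kappa^4$ and large enough for the finitely many inequalities below. The constants $C,c$ do not depend on $C_0$. Since $\kappa^2/(64\ell^2)\le\lambda\le\kappa^2/\ell^2$ and $(\ell/e)^\ell\le\ell!\le\ell^\ell$, we have
$$1\le(\kappa/22)^{2\ell}\le d,\qquad \lambda^h(h!)^2\le\kappa^{2\ell}\quad(0\le h\le\ell). \tag{5.1}$$

Put $\varepsilon=N^{-1/4}$. By Hoeffding's inequality for sampling without replacement, the following statements hold with probability at least $1-1/N$.

- In each of $V_0,V_1,V_2$, the fraction of each community $k$ is within $\varepsilon$ of $\nu_k$.
- In each of the $\ell+2$ layer sets, the average of every product $B_t(k_1,k_2)B_t(k_3,k_4)$ is within $\varepsilon$ of its average over $[T]$.

We fix such a split. Each community then has at least $\alpha m/2$ nodes in each $V_a$. Also, (2.3) holds on $\mathcal R_1$ and on $\mathcal R_2$ with $\delta/2$ in place of $\delta$.

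We use two known tail bounds. The first is due to Janson (1990). The second rests on the disjointness argument of Erdős and Tetali (1990). See Theorem 2.14 and Lemma 2.46 of Janson, Łuczak and Ruciński (2000).

**Lemma 1.** *Let the elements of a finite set be present independently, and consider an indexed family of nonempty subsets. Let $X$ count the members whose elements are all present. Let $X_0$ be the largest number of pairwise disjoint such members, and let $Y$ count the ordered pairs of such members that have distinct indices and intersect. With $\mu=\mathbb EX$ and $\Delta=\mathbb EY$, for $x>0$,*
$$\mathbb P(X\le\mu-x)\le e^{-x^2/(2\mu+2\Delta)},\qquad \mathbb P(X_0\ge\mu+x)\le e^{-x^2/(2\mu+2x/3)}.$$

Note also that $X\le X_0+Y$.

### 5.1 Proof of Theorem 1

An *edge* means a pair of nodes together with a layer. For $J\subset[\ell]$ with $|J|=h$, a *$J$-walk* consists of:

- a layer $t_a\in\mathcal T_a$ for each $a\in J$;
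- two orderings $\pi,\pi'$ of $J$;
- nodes $x_0=y_0,\ x_1,\dots,x_h,\ y_1,\dots,y_h$.

Nodes with even index lie in $V_0$. For odd $j$, we require $x_j\in V_1$ and $y_j\in V_2$. Nodes may repeat.

The $j$-th left edge of the walk is $\{x_{j-1},x_j\}$ in layer $t_{\pi(j)}$. Its $j$-th right edge is $\{y_{j-1},y_j\}$ in layer $t_{\pi'(j)}$. These $2h$ edges are distinct, because any two differ in group or in side. The walk is *present* if all its edges are present after thinning.

The entry $W(u,v)$ counts the present $[\ell]$-walks with $x_\ell=u$ and $y_\ell=v$. Hence
$$\mathbb EW(u,v)=\frac dm\,M(g_u,g_v), \tag{5.2}$$
where $M(k,l)\in[0,1]$ is the average, over walks with given ends of labels $k$ and $l$, of the product of the $2\ell$ corresponding entries of the matrices $\mathbf B_t$.

The proof has two main components. Theorem 4 shows that the rows of $\mathbf M$ are separated, and Theorem 5 bounds the noise.

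**Theorem 4.** *For $k\ne l$, we have $\max_j|M(k,j)-M(l,j)|\ge b^\ell$.*

**Theorem 5.** *With probability at least $1-N^{-1/4}$, we have $\|\mathbf W-\mathbb E\mathbf W\|_\square\le6\cdot2^\ell m\sqrt d$.*

The refinement step is covered by the next lemma, which is proved in Appendix B. Put $\Lambda=\min\{n\rho T,n^{1/4}\}$ and $\eta=\alpha\delta/(3200K)$.

**Lemma 2.** *Let $V\in\{V_0,V_1\}$ and $\mathcal R\in\{\mathcal R_1,\mathcal R_2\}$. Fix labels on $V$ with at most $\eta m$ errors. With probability at least $1-C/N$, the procedure $\mathrm{Refine}(V,\mathcal R)$ mislabels at most $ne^{-c\Lambda}$ nodes outside $V$.*

*Proof of Theorem 1.* Let $M_*(u,v)=M(g_u,g_v)$ for $u,v\in V_0$. On the event of Theorem 5, equations (2.1) and (5.2) show that $\mathbf M_*$ is feasible in (3.2). Hence $\|\widehat{\mathbf M}\|_F\le\|\mathbf M_*\|_F$ and $\|\widehat{\mathbf M}-\mathbf M_*\|_\square\le2r$.

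The matrix $\mathbf M_*$ is constant on $K^2$ rectangles and has entries in $[0,1]$. Therefore
$$E:=\|\widehat{\mathbf M}-\mathbf M_*\|_F^2\le-2\langle\mathbf M_*,\widehat{\mathbf M}-\mathbf M_*\rangle\le4K^2r. \tag{5.3}$$
By (5.1) and the choice of $\kappa$, we have $r\le48(b^2/2)^\ell m^2$.

We next use the usual $K$-means argument (see Lei and Rinaldo (2015)). Taking from each community its row of least error gives a cost of at most $4E$. Let $\widetilde{\mathbf M}$ be obtained by replacing each row of $\widehat{\mathbf M}$ with its center from Step 2. Then $\|\widetilde{\mathbf M}-\mathbf M_*\|_F^2\le9E$.

By Theorem 4, rows of $\mathbf M_*$ from different communities are at distance at least $\zeta=(\alpha m/2)^{1/2}b^\ell$. Call a node good if its rows in $\widetilde{\mathbf M}$ and $\mathbf M_*$ are at distance less than $\zeta/2$. The number of nodes that are not good is at most
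$$36E/\zeta^2\le C2^{-\ell}m\le\eta m.$$
Every community thus contains a good node, and good nodes of different communities have different centers. As there are only $K$ centers, all good nodes are labelled correctly, up to one permutation.

The labels from Step 2 are independent of the layers in $\mathcal R_1$, so Lemma 2 applies to Step 3. Since $\Lambda\ge N^{1/4}$, that step leaves at most $\eta m$ errors in $V_1$. Its output is independent of the layers in $\mathcal R_2$, so Lemma 2 also applies to Step 4. The total error is at most $2e^{-c\Lambda}\le e^{-c\Lambda/2}$.

Computing (3.1) takes $O(\ell\,\ell!\,s^\ell n^3)=O(\ell T^\ell n^3)$ arithmetic operations. The ellipsoid method solves (3.2) in polynomial time, up to an additive error $r$ in the objective and the constraint. This error changes only the numerical constant in (5.3). The remaining steps take time polynomial in $n$ and $T$. ∎

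### 5.2 Proof of Theorem 4

Let $\mathbf D=\mathrm{diag}(\nu_1,\dots,\nu_K)$ and $\mathbf H_t=\mathbf D^{1/2}\mathbf B_t\mathbf D^{1/2}$. For symmetric matrices $\mathbf H^{(1)},\dots,\mathbf H^{(\ell)}$, let $\mathrm{sym}(\mathbf H^{(1)},\dots,\mathbf H^{(\ell)})$ be the average of their products over all $\ell!$ orders. This is again a symmetric matrix. Define
$$\mathbf Q=\frac1{T^\ell}\sum_{t_1,\dots,t_\ell\in[T]}\mathrm{sym}(\mathbf H_{t_1},\dots,\mathbf H_{t_\ell})^2,\qquad\mathbf M^\circ=\mathbf D^{-1/2}\mathbf Q\mathbf D^{-1/2}.$$

For fixed orderings, $M(k,l)$ averages a product of $\ell$ factors over the labels of $2\ell-1$ interior nodes. Each factor is a group average of some $B_t(k_1,k_2)B_t(k_3,k_4)$. Replacing the group averages and the label frequencies by their global values turns $\mathbf M$ into $\mathbf M^\circ$. Making these replacements one at a time gives
$$\max_{k,l}|M(k,l)-M^\circ(k,l)|\le\ell\varepsilon+(2\ell-1)K\varepsilon\le b^\ell/2. \tag{5.4}$$

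The spectral decomposition of the second moment of the matrices $\mathbf H_t$ provides symmetric matrices $\mathbf F_1,\dots,\mathbf F_{K^2}$, some possibly zero, such that
$$\frac1T\sum_t\mathbf H_t\otimes\mathbf H_t=\sum_a\mathbf F_a\otimes\mathbf F_a.$$
In particular, $\sum_a\mathbf F_a^2=T^{-1}\sum_t\mathbf H_t^2$. The square of $\mathrm{sym}$ is a quadratic form in each argument, so
$$\mathbf Q=\sum_{a_1,\dots,a_\ell}\mathrm{sym}(\mathbf F_{a_1},\dots,\mathbf F_{a_\ell})^2\succeq\sum_a\mathbf F_a^{2\ell}.$$
The last step discards squares of symmetric matrices.

Let $\mathbf x=\mathbf D^{-1/2}(\mathbf e_k-\mathbf e_l)$, so that $4\le|\mathbf x|^2\le2/\alpha$. By (2.3), we have $\sum_a\mathbf x^\top\mathbf F_a^2\mathbf x\ge\alpha\delta$. Thus $\mathbf x^\top\mathbf F_a^2\mathbf x\ge b|\mathbf x|^2$ for some $a$. Jensen's inequality for the spectral measure of $\mathbf F_a^2$ yields
$$(\mathbf e_k-\mathbf e_l)^\top\mathbf M^\circ(\mathbf e_k-\mathbf e_l)\ge\mathbf x^\top\mathbf F_a^{2\ell}\mathbf x\ge4b^\ell.$$
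By (5.4), the same form in $\mathbf M$ is at least $2b^\ell$. That form equals $[M(k,k)-M(l,k)]-[M(k,l)-M(l,l)]$, which proves the claim. ∎

### 5.3 Proof of Theorem 5

Call $j\in\{0,\dots,\ell\}$ *balanced* for an $[\ell]$-walk if
$$\{\pi(1),\dots,\pi(j)\}=\{\pi'(1),\dots,\pi'(j)\}.$$
Let $j$ be the largest balanced index below $\ell$, and let $I$ be this common set. We call $I$ the *class* of the walk.

The first $j$ edges on both sides form an $I$-walk, called the *core*. The remaining edges are *outer*. Core edges lie in groups indexed by $I$, and outer edges lie in the other groups.

Walks often share edges in their cores, but rarely share outer edges. This is the content of the next lemma, proved in Appendix A.

**Lemma 3.** *(i) For nonempty $J\subset[\ell]$, the expected number of ordered pairs of present $J$-walks, equal or not, that share an edge is at most $\ell^{5\ell}m$.*

*(ii) The expected number of ordered pairs $(\omega,\omega')$ of distinct present $[\ell]$-walks, such that an outer edge of $\omega'$ is an edge of $\omega$, is at most $\ell^{6\ell}m/\sqrt N$.*

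Write $\mathbf W=\sum_{I\subsetneq[\ell]}\mathbf W_I$ according to class. Let $\mathcal F_I$ be generated by the thinned layers in the groups indexed by $I$. For $S,S'\subset V_0$, put $\mu_I(S,S')=\mathbb E[W_I(S,S')\mid\mathcal F_I]$.

**The conditional means.** Let $Z_I(k,l)$ count the present $I$-walks whose ends have labels $k$ and $l$. Whether a continuation of a core gives a walk of class $I$ depends only on the orderings of the outer groups. Its probability depends on the core only through the labels of the core's ends. Hence
$$\mu_I(S,S')=\sum_{k,l}Z_I(k,l)\,\Gamma_I(k,l;S,S'),$$
where $\Gamma_I$ is deterministic. By (5.1), we have $0\le\Gamma_I\le\kappa^{2\ell}$.

The count $Z_\emptyset$ is deterministic. For $I\ne\emptyset$, Lemma 3(i) gives $\mathrm{Var}\,Z_I(k,l)\le\ell^{5\ell}m$. Apply Chebyshev's inequality at level $m/(K^2\kappa^{2\ell})$, with a union bound over $I,k,l$. With probability at least $1-\ell^{7\ell}/n$,
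$$|\mu_I(S,S')-\mathbb EW_I(S,S')|\le m\qquad\text{for all }I,S,S'. \tag{5.5}$$
Since $\mathbb EW_I(S,S')\le md$, this also gives $\mu_I(S,S')\le2md$.

**The overlaps.** Let $Y_I$ count the ordered pairs of distinct present walks of class $I$ that share an outer edge. Put $\Delta_I=\mathbb E[Y_I\mid\mathcal F_I]$. By Lemma 3(ii) and Markov's inequality, with probability at least $1-2\ell^{6\ell}/\sqrt N$,
$$\sum_IY_I\le m\qquad\text{and}\qquad\sum_I\Delta_I\le m. \tag{5.6}$$

**The conditional fluctuations.** Fix $I$ and condition on $\mathcal F_I$. Suppose that $\Delta_I\le m$ and $\mu_I(V_0,V_0)\le2md$, both of which are $\mathcal F_I$-measurable conditions.

For given $S,S'$, consider the walks of class $I$ with a present core and with ends in $S\times S'$. Apply Lemma 1 to their sets of outer edges, with $x=4m\sqrt d$. Both exponents in the lemma are at least $2.4m$. A union bound over the $4^m$ pairs $(S,S')$ shows that, with conditional probability at least $1-2e^{-m}$,
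$$|W_I(S,S')-\mu_I(S,S')|\le4m\sqrt d+Y_I\qquad\text{for all }S,S'.$$

Now sum over $I$ and use (5.5) and (5.6). We obtain
$$\|\mathbf W-\mathbb E\mathbf W\|_\square\le2^\ell(4m\sqrt d+m)+m\le6\cdot2^\ell m\sqrt d.$$
The total failure probability is at most $\ell^{7\ell}/n+2\ell^{6\ell}/\sqrt N+2^{\ell+1}e^{-m}\le N^{-1/4}$. ∎

### 5.4 Proof of Theorem 2

We use the two-replica calculation described in Kunisky, Wein and Bandeira (2022). For a set $H$ of edges, put $\chi_H=\prod_{(i,j,t)\in H}\sigma_i\sigma_j\tau_t$. Expanding in the orthonormal product basis of $L^2(\mathbb P_0)$ gives
$$\|L^{\le D}\|^2=\sum_{|H|\le D}\theta^{|H|}(\mathbb E\chi_H)^2,\qquad\theta=\frac{\rho}{8(1-\rho/2)}\le\frac\rho4.$$
Each set $H$ of size $k$ arises from $2^kk!$ sequences of triples in $[n]^2\times[T]$. Including all other sequences only adds squares. With an independent copy $(\boldsymbol\sigma',\boldsymbol\tau')$, we get
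$$\sum_{|H|=k}(\mathbb E\chi_H)^2\le\frac{\mathbb E\langle\boldsymbol\sigma,\boldsymbol\sigma'\rangle^{2k}\ \mathbb E\langle\boldsymbol\tau,\boldsymbol\tau'\rangle^k}{2^kk!}.$$
The right side vanishes for odd $k$.

The overlap $\langle\boldsymbol\sigma,\boldsymbol\sigma'\rangle$ is twice the sum of $n/2$ signs drawn without replacement from a balanced population. By Theorem 4 of Hoeffding (1963), its even moments are at most those with replacement, and hence at most those of $\mathcal N(0,2n)$. The same holds for $\langle\boldsymbol\tau,\boldsymbol\tau'\rangle$ with $\mathcal N(0,2T)$.

The contribution of $k=2j\le D$ is therefore at most
$$(\theta^2n^2T)^j\,\frac{(4j-1)!!}{j!}\le(4ej\,\theta^2n^2T)^j\le\big(eD\gamma^2/8\big)^j.$$
Here we used $(4j-1)!!\le(2j)^{2j}$ and $j!\ge(j/e)^j$. When $D\gamma^2\le1$, the sum over $j\ge1$ is at most $D\gamma^2$. ∎

### 5.5 Proof of Theorem 3

Define $\mu$ and $\epsilon$ by $1-e^{-2\mu(1\pm\epsilon)}=\rho(2\pm1)/4$. Then $\mu\sim\rho/4$ and $\epsilon\to1/2$. In layer $t$, place a Poisson number of arcs with mean $\mu(1+\epsilon\tau_t\sigma_i\sigma_j)$ on each $(i,j)\in[n]^2$. Erasing loops, directions and multiplicities gives exactly model (1.1).

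Since $\boldsymbol\sigma$ is balanced, the number $k$ of arcs in a layer is Poisson with mean $n^2\mu$, independently of $\tau_t$. The expected number of layers with $k\ge4$ is at most $T(n^2\rho)^4=\gamma^4n^4/T=o(1)$.

For $k\le3$, list the arcs in random order and average over $\tau_t$. Their density relative to the uniform law is
$$1+\epsilon^2\sum_{a<a'}\chi_a\chi_{a'},$$
where $\chi_a=\sigma_i\sigma_j$ if the $a$-th arc is $(i,j)$. An XOR sample has sign $+1$ with probability $1/2$. Given this sign, it provides two arcs with density $1+0.8\chi\chi'$.

To simulate a layer, draw $k$. If $k\in\{2,3\}$, then with probability $\binom k2\epsilon^2/0.8$ put a fresh such pair in two random places of the list. This probability is at most one for large $n$. Draw all other arcs uniformly. This gives the required law whenever $k\le3$.

The expected number of samples used is $O(T(n^2\rho)^2)=O(\gamma^2n^2)$. By Markov's inequality, $\lceil\gamma n^2\rceil$ samples suffice with probability $1-O(\gamma)$. ∎

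## A Proof of Lemma 3

Let $h=|J|$. Arrange the $2h$ edge positions of a walk along a line, from the last left edge to the last right edge. For a pair $(\omega,\omega')$, let $H$ be the set of positions of $\omega'$ whose edges belong to $\omega$.

Suppose that $H$ has $e\ge1$ positions, consists of $f$ maximal runs, and meets $q$ groups. Each group occurs twice in a walk, so $q\ge e/2$. The two walks together have $4h-e$ distinct edges, so both are present with probability at most $p^{4h-e}$.

Fix $\omega$, the two orderings of $\omega'$, and $H$. An edge of $\omega'$ in a position of $H$ must be the unique edge of $\omega$ with the same side and group. Its orientation is fixed, because exactly one of its ends lies in $V_0$. Thus $e+f$ node positions and $q$ layers of $\omega'$ are determined.

There are $m^{2h+1}s^h(h!)^2$ choices of $\omega$. The expected number of present pairs, for the given $H$ and orderings of $\omega'$, is therefore at most
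$$m^{2h+1}s^h(h!)^2\cdot m^{2h+1-e-f}s^{h-q}\cdot p^{4h-e}=m\,(h!)^2\lambda^{2h-e/2}\cdot m^{1-f}s^{e/2-q}. \tag{A.1}$$
There are at most $4^h(h!)^2$ choices of $H$ and of the orderings. Moreover,
$$4^h(h!)^4\lambda^{2h-e/2}\le(4\kappa^4)^\ell\ell^{4\ell}\le\ell^{5\ell}.$$
Since $m^{1-f}s^{e/2-q}\le1$, part (i) follows.

For part (ii), we have $h=\ell$, and $H$ contains an outer position of $\omega'$. If $f\ge2$ or $q>e/2$, the last factor in (A.1) is at most $\max(m^{-1},s^{-1/2})$.

It remains to treat the case $f=1$ and $q=e/2$. Here $H$ is a single run that contains both edges of every group it meets. It therefore consists of the first $j$ left positions and the first $j$ right positions, for an index $j$ that is balanced for $\omega'$. Since $H$ contains an outer position, $j=\ell$. So the two walks have the same edges.

Suppose that the nodes of $\omega$ are distinct. Then its left edges and its right edges form two simple paths that meet only at $x_0$. Each side of $\omega'$ traverses the corresponding path from one of its ends, and both sides start at the same node. That node must be $x_0$, so $\omega'=\omega$.

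Hence $\omega'\ne\omega$ forces a repeated node in $\omega$. This holds for at most a fraction $(2\ell+1)^2/m$ of the choices of $\omega$. The expected number in part (ii) is thus at most
$$\ell^{5\ell}m\big(m^{-1}+s^{-1/2}+(2\ell+1)^2m^{-1}\big)\le\ell^{6\ell}m/\sqrt N.\qquad∎$$

## B Proof of Lemma 2

Each estimated class has at least $\alpha m/4$ nodes, so each of its three parts has at least $\alpha m/16$. In each part, the fraction of wrongly labelled nodes is at most $\eta'=16\eta/\alpha=\delta/(200K)$. Write
$$\beta_t(k,l)=a_t(U_k,U_l'),\qquad\beta_t'(k,l)=a_t(U_k,U_l''),\qquad z_t(i,l)=a_t(\{i\},U_l).$$
These three families use disjoint sets of node pairs, so they are independent of each other.

**The expected score.** All the means lie in $[0,1]$. The means of $\beta_t(k,l)$ and $\beta_t'(k,l)$ are within $2\eta'$ of $B_t(k,l)$. The mean of $z_t(i,l)$ is within $\eta'$ of $B_t(g_i,l)$. Hence $\mathbb E\,\mathrm{sc}_i(k)$ is within $10K\eta'=\delta/20$ of
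$$\frac1{|\mathcal R|}\sum_{t\in\mathcal R}\Big(|\mathbf B_t\mathbf e_{g_i}|^2-|\mathbf B_t(\mathbf e_{g_i}-\mathbf e_k)|^2\Big).$$
This expression is largest at $k=g_i$, by a margin of at least $\delta/2$. It suffices to show that every score of $i$ is within $\delta/10$ of its mean.

**The edges inside $V$.** Put $\xi=n^2\rho$. Each $\beta_t(k,l)$ has the form $S/\mu_0$, where $S$ is a sum of independent Bernoulli variables and $\mathbb ES\le\mu_0\asymp\xi$. Consequently,
$$\mathbb E\beta_t^2\le C(1+\xi^{-1}),\qquad\mathbb E\beta_t^4\le C(1+\xi^{-3}),\qquad\mathbb P(S\ge2\mu_0+x)\le e^{-x}.$$
The same bounds hold for $\beta_t'$. The hypotheses of Theorem 1 give $T\xi^2=n^2\gamma^2\ge n$ and $T\xi\ge n$.

With probability at least $1-C/N$, the following three statements hold.

1. For all $i\notin V$ and all $k$, we have $|\mathbb E[\mathrm{sc}_i(k)\mid\beta,\beta']-\mathbb E\,\mathrm{sc}_i(k)|\le\delta/20$. The difference depends on $i$ only through $g_i$, and its variance is at most $C(1+\xi^{-1})^2/T\le C/N$. So Chebyshev's inequality applies.
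2. For all $k,l$, we have $|\mathcal R|^{-1}\sum_t\beta_t(k,l)^2\le C(1+\xi^{-1})$. By Chebyshev's inequality, this fails with probability at most $C(1+\xi^{-1})/T\le C/N$.
3. For all $k,l,t$, we have $\beta_t(k,l)\le C(1+\sqrt n/\xi)$. This follows from the tail bound with $x=2\sqrt n$ and from $\log T\le\sqrt n$.

**The edges at $i$.** Condition on values of $\beta,\beta'$ that satisfy these statements. The remaining fluctuation of $\mathrm{sc}_i(k)$ is
$$\frac2{|\mathcal R|}\sum_{t,l}\beta_t(k,l)\big(z_t(i,l)-\mathbb Ez_t(i,l)\big).$$
This is a weighted sum of independent centered Bernoulli variables. Its variance and its largest weight are both at most $C(1+\sqrt n/\xi)/(n\rho T)$. Also,
$$n\rho T\,\xi/\sqrt n=\gamma^2\sqrt n\ge\sqrt n/\ell\ge n^{1/4}.$$
By Bernstein's inequality, the fluctuation exceeds $\delta/20$ in absolute value with probability at most $2e^{-c'\Lambda}$, for some $c'=c'(K,\alpha,\delta)>0$.

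Each node outside $V$ is therefore mislabelled with conditional probability at most $2Ke^{-c'\Lambda}$. By Markov's inequality, the number of errors exceeds $ne^{-c'\Lambda/2}$ with probability at most $2Ke^{-c'\Lambda/2}$. This is at most $C/N$, because $\Lambda\ge N^{1/4}$. ∎
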